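\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\mathbf{n}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Absolute negative mobility for Langevin dynamics\\ with time periodic forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a Langevin particle in a periodic potential $V$, driven by a spatially uniform, time periodic force with zero mean. Simulations and experiments indicate that such a particle can drift against a small constant bias, an effect called absolute negative mobility. We prove that the effect occurs, and we determine all the potentials, masses $m$ and frictions $\gamma$ for which some drive and some temperature produce it. In dimension one the necessary and sufficient condition is $\gamma^2<4m\max V''$. In higher dimensions every non-separable potential produces it, at every friction. For potentials which do not split into independent blocks, the response is then arbitrary: at low temperature every matrix is the mobility matrix of some drive, and finitely many nonlinear response coefficients can be prescribed as well. Finally, for the cosine potential with a monochromatic drive, we prove an asymptotic formula showing that the mobility takes arbitrarily large negative values.
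\end{abstract}

\tableofcontents

\section{Introduction}

A Brownian particle at thermal equilibrium drifts along a weak constant force, because the Einstein relation makes its mobility a positive multiple of its diffusion matrix. Out of equilibrium the particle may drift the other way. This absolute negative mobility was found for particles in two-dimensional channels in~\cite{ERH}. It was then found in~\cite{Machura,Speer07} for what has become the reference model: an inertial particle in a one-dimensional cosine potential, with a harmonic drive. The same equation describes a Josephson junction, where the effect was measured soon afterwards~\cite{Nagel}. Its parameter space has been explored by large simulations~\cite{Slapik,WS}. On a square lattice, simulations show a response in almost any direction~\cite{Speer09}.

The theoretical evidence in these works consists of numerics and analytical approximations. Exact results concern other situations. A negative response is known for solvable piecewise linear maps~\cite{GK}. Baryshnikov and Kvalheim~\cite{BK} prove that the differential mobility of an overdamped diffusion in a static tilted potential can be negative at a nonzero bias. In dimension one, the effect is excluded in the overdamped limit~\cite{Speer07} and in the absence of a drive~\cite{Seifert}.

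The mathematical study of the Langevin dynamics with space-time periodic forcing is due to Collet and Mart\'inez~\cite{CM} and to Joubaud, Pavliotis and Stoltz~\cite{JPS}. The latter authors obtain a velocity opposite to the average of a \emph{position dependent} force, by linear response around equilibrium. A uniform bias cannot have this effect at equilibrium. The phenomenon of~\cite{Machura,Speer07,Nagel} is a property of the linear response around a strongly driven state, whose law is not known. We are not aware of a proof that it takes place in the reference model, nor of a characterization of the systems in which it can take place. This article provides both.

\bigskip

We study the dynamics
\begin{equation}
\label{eq:Langevin}
\left\{
\begin{aligned}
dq_t & = m^{-1}p_t\,dt,\\
dp_t & = \big(-\nabla V(q_t)+F(t)+\eta\big)\,dt-\gamma m^{-1}p_t\,dt+\sqrt{\frac{2\gamma}{\beta}}\,dW_t
\end{aligned}
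\right.
\end{equation}
on $\RR^d\times\RR^d$. The mass $m$, the friction $\gamma$ and the inverse temperature $\beta$ are positive numbers, $\eta\in\RR^d$ is the bias, and $W$ is a standard Brownian motion.

\begin{assumption}
The potential $V$ is smooth and periodic with respect to a lattice $\mathcal{L}$, and we write $\M=\RR^d/\mathcal{L}$. The force $F:\RR\to\RR^d$ is smooth and periodic, with zero mean. We call such a force a \emph{drive}.
\end{assumption}

\subsection*{Main results and organization of the paper}

Let $v(\eta)$ be the average velocity of the particle. We prove the following.
\begin{enumerate}[(1)]
\item Suppose that $V$ does not split into independent blocks, and that either $d\geq2$ or $\gamma^2<4m\max V''$. At low temperature, a suitable drive then gives $v$ any prescribed Taylor polynomial at $\eta=0$ without constant term (Theorem~\ref{thm:main}). For example, one can have $v(\eta)=-\eta+\mathrm{O}(|\eta|^{100})$.
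\item The hypothesis on the friction is sharp, and the hypothesis on the temperature cannot be removed (Proposition~\ref{prop:positive}). This yields a necessary and sufficient condition for absolute negative mobility, for all potentials in all dimensions (Corollary~\ref{cor:classification}).
\item In the reference model, with a drive $a\cos(\omega t)$, absolute negative mobility occurs on an open set of parameters. It can be arbitrarily strong at any given friction, temperature and frequency (Theorem~\ref{thm:harmonic}).
\end{enumerate}
Section~\ref{sec:velocity} defines the mobility and gives two criteria for its positivity. General drives are treated in Section~\ref{sec:general}, and monochromatic ones in Section~\ref{sec:harmonic}. All proofs are in Section~\ref{sec:proofs}.

\section{Average velocity and mobility}
\label{sec:velocity}

\begin{prop}
\label{prop:velocity}
The limit $v(\eta)=\lim_{t\to\infty}\EE(q_t)/t$ exists and does not depend on the initial point. The map $v:\RR^d\to\RR^d$ is real analytic.
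\end{prop}

The existence of the limit is known, and $q_t/t\to v(\eta)$ almost surely~\cite[Propositions~1 and~2]{JPS}. We shall need a version which is uniform with respect to the drive.

The \emph{mobility matrix} is the Jacobian matrix $Dv(0)$. We say that there is \emph{absolute negative mobility} if
\[
v(0)=0 \qquad\text{and}\qquad \xi\cdot Dv(0)\xi<0\quad\text{for some }\xi\in\RR^d.
\]
In dimension one, this implies that the particle moves against every small bias, of either sign. There are two obstructions: strong damping in dimension one, and high temperature.

\begin{prop}
\label{prop:positive}
\begin{enumerate}[(i)]
\item If $d=1$ and $\gamma^2\geq4m\max V''$, then $v'(\eta)>0$ for every drive, every $\beta$ and every $\eta$.
\item There is a constant $C$, depending only on $V$, $m$ and $\gamma$, such that $|Dv(0)-\gamma^{-1}\mathrm{Id}|\leq C\sqrt\beta$ for every drive and every $\beta\leq1$.
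\end{enumerate}
\end{prop}

The weak inequality $v'\geq0$ in~(i) follows from the classical comparison principle for strongly damped pendula; see~\cite{BM} and the related observation in~\cite{Seifert}. Our main result says that this principle is the only obstruction at low temperature.

\section{Negative mobility for general drives}
\label{sec:general}

\subsection{Arbitrary response}

Write $V(q)=\sum_k\widehat V_k\rme^{\ri k\cdot q}$ and $\Sigma=\{k\neq0:\widehat V_k\neq0\}$. We call $V$ \emph{irreducible} if it is not constant and there is no subspace $E\neq\{0\},\RR^d$ with $\Sigma\subset E\cup E^\perp$. The second condition means that $V$ is not the sum of a function on $E$ and a function on $E^\perp$. In dimension one, every non-constant potential is irreducible.

\begin{theorem}
\label{thm:main}
Let $V$ be irreducible. Assume that $d\geq2$, or that $d=1$ and $\gamma^2<4m\max V''$. Let $n\geq1$, and let $R:\RR^d\to\RR^d$ be a polynomial map of degree at most $n$ with $R(0)=0$. There exists $\beta_0$ such that, for every $\beta\geq\beta_0$, there is a drive for which
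\[
v(\eta)=R(\eta)+\mathrm{O}\big(|\eta|^{n+1}\big)\qquad\text{as }\eta\to0.
\]
In particular, every real $d\times d$ matrix is the mobility matrix of a drive with $v(0)=0$.
\end{theorem}

No symmetry is required of the potential, which is fixed. Only the uniform force $F(t)$ is chosen.

Let us describe the mechanism. In a moving frame the drive shakes the potential, and fast shaking replaces $V$ by an average of its translates. We use this freedom to trap the particle in a well and then to turn the well into a saddle. The side on which the particle falls is decided by a small displacement, to which both the noise and the bias contribute. Before creating the saddle, we rotate this displacement. In dimension one, a half-turn in phase space is possible exactly when the oscillator of stiffness $\max V''$ is underdamped. In higher dimensions, rotations come from the non-commutativity of the Hessians of $V$, at any friction. The particle can thus be made to fall preferentially against the bias.

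\begin{remark}
For $n=1$, the proof gives all matrices of norm at most $c\sqrt\beta/(\log\beta)^3$ when $\beta$ is large. The drives we construct depend on $\beta$. They have long periods and large amplitudes, and we do not estimate either.
\end{remark}

\subsection{Classification of the potentials}

We call $V$ \emph{separable} if it is a sum of functions of one variable in some orthonormal coordinates. Let $\lambda_{\max}$ denote the largest eigenvalue of a symmetric matrix.

\begin{corollary}
\label{cor:classification}
Fix $V$, $m$ and $\gamma$. There exist a drive and a temperature for which~\eqref{eq:Langevin} has absolute negative mobility if and only if
\[
V\text{ is not separable}\qquad\text{or}\qquad\gamma^2<4m\max_q\lambda_{\max}\big(\nabla^2V(q)\big).
\]
\end{corollary}

\section{Negative mobility for a monochromatic drive}
\label{sec:harmonic}

We turn to the model of~\cite{Machura,Speer07}, in which $d=1$ and
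\begin{equation}
\label{eq:reference}
V(q)=-h\cos q,\qquad F(t)=a\cos(\omega t).
\end{equation}
Reflecting space and shifting time by half a period shows that $v$ is odd, so that $v(0)=0$. We parametrize $a$ and $h$ by two positive numbers $A$ and $K$:
\[
a=A\omega\sqrt{\gamma^2+m^2\omega^2},\qquad h=K\gamma\omega\sqrt{\frac{A}{2\pi}}.
\]
Here $A$ is the amplitude of the oscillation which the drive would impose on a free particle. We denote by $J_l$ the Bessel functions.

\begin{theorem}
\label{thm:harmonic}
Fix $\gamma,\beta,\omega>0$. There are constants $C$ and $K_0$ with the following property. For each $K\geq K_0$ there is $m_0>0$, and for each $m<m_0$ there is $A_0$, such that
\begin{equation}
\label{eq:Bessel}
\left|\gamma v'(0)+\rme^{-\pi/(\beta\gamma\omega)}\,KJ_1(K)\sin(2A)\right|\leq C\qquad\text{for all }A\geq A_0.
\end{equation}
Consequently, for every $N>0$ and every sufficiently small mass, there are $h$ and $a$ such that $v'(0)<-N$. This inequality holds on an open set of parameters $(m,\gamma,\beta,h,a,\omega)$.
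\end{theorem}

The consequence follows from $KJ_1(K)=\sqrt{2K/\pi}\cos(K-3\pi/4)+\mathrm{O}(K^{-1/2})$. By rescaling time and force, it also gives a non-empty open set of parameters $(\gamma,\beta,a,\omega)$ with absolute negative mobility for $m=h=1$.

\begin{remark}
The order of the limits matters. If $m\to0$ at fixed $h$, the mobility becomes positive by Proposition~\ref{prop:positive}. The factor $\sin(2A)$ produces alternating bands of positive and negative mobility, reminiscent of those computed in~\cite{Slapik}. However, $m_0$ and $A_0$ are not explicit, so the theorem does not certify the parameter values used in simulations. We also do not claim that monochromatic drives reach the threshold of Corollary~\ref{cor:classification}.
\end{remark}

\section{Proofs of the results}
\label{sec:proofs}

Except in Section~\ref{sec:proof_harmonic} we take $m=1$, which amounts to rescaling time and replacing $\gamma$ by $\gamma/\sqrt m$. We write $z=(q,p)$ and $\eps=\sqrt{2\gamma/\beta}$. The constants $c,C>0$ may change from line to line.

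\subsection{Proof of Proposition~\ref{prop:velocity}}

We work with the more general equation
\begin{equation}
\label{eq:general}
dq_t=p_t\,dt,\qquad dp_t=\big(f(t,q_t)+\eta-\gamma p_t\big)\,dt+\eps\,dW_t,
\end{equation}
where the field $f$ is bounded, periodic in both variables, measurable in $t$ and uniformly Lipschitz in $q$. Its average velocity is denoted by $v_f$.

\paragraph{Driven chains.}
A \emph{driven chain} with step $\tau$ and period $N$ consists of states $z_j=(q_j,p_j)$, with $q_j$ in a flat torus and $p_j\in\RR^d$, and of increments $\Delta_j\in\RR^d$. The pair $(z_{j+1},\Delta_j)$ is a given measurable function of $j$ modulo $N$, of $z_j$, and of the path $(\eta t+\eps W^j_t)_{0\leq t\leq\tau}$. The $W^j$ are independent Brownian motions. The main example is~\eqref{eq:general} sampled at the times $j\tau$, with $\Delta_j$ the displacement in $\RR^d$.

Let $P_j=P_j^\eta$ be the transition kernels. We consider the following conditions, for all $j$, with $\varrho<1$ and $B,G,\kappa>0$:
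\begin{enumerate}[(C1)]
\item $\EE\big(|p_{j+1}|^2\,\big|\,z_j=z\big)^{1/2}\leq\varrho|p|+B$;
\item $\|P_j(z,\cdot)-P_j(z',\cdot)\|_{\rm TV}\leq1-\kappa$ whenever $|p|+|p'|\leq4B/(1-\varrho)$;
\item $\EE\big(|\Delta_j|^2\,\big|\,z_j=z\big)^{1/2}\leq G(1+|p|)$.
\end{enumerate}
The total variation distance is normalized to be at most one.

\begin{lemma}
\label{lem:chain}
Assume that (C1)--(C3) hold for $\eta=\eta_0$. There are $c,C>0$, depending only on $(\varrho,B,\kappa)$, with the following properties.
\begin{enumerate}[(a)]
\item The limit $v(\eta)=\lim_l(l\tau)^{-1}\sum_{j<l}\EE_z\Delta_j$ exists for $|\eta-\eta_0|<c\eps/\sqrt\tau$ and does not depend on $z$. It extends holomorphically to the complex ball with the same center and radius, on which $|v|\leq CG/\tau$.
\item For $\eta=\eta_0$ and $l$ a multiple of $N$, we have $\big|\sum_{j<l}\EE_z\Delta_j-l\tau v(\eta_0)\big|\leq CG(1+|p|)$.
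\end{enumerate}
\end{lemma}

\begin{lemma}
\label{lem:overlap}
Sample~\eqref{eq:general} with a step $\tau\in[1/2,1]$. Then (C1)--(C3) hold, with constants depending only on $\gamma$, $\eps$, and upper bounds for $\sup|f|+|\eta|$ and for the diameter of the torus. Moreover,
\begin{equation}
\label{eq:TV}
\|P_j(z,\cdot)-P_j(z',\cdot)\|_{\rm TV}\leq C\eps^{-1}\,\mathrm{dist}(z,z'),
\end{equation}
where $C$ depends only on $\gamma$ and on the Lipschitz constant of $f$.
\end{lemma}

Proposition~\ref{prop:velocity} follows by choosing $\tau\in[1/2,1]$ which divides a period of the drive. We shall also use the following consequence of Lemma~\ref{lem:chain}(a) and Vitali's theorem.
\begin{quote}
($\ast$) Consider a sequence of chains which satisfy (C1)--(C3) with the same constants, and with $\tau$ and $\eps$ bounded above and below. If their velocities converge for all real $\eta$ near $0$, then all their derivatives at $0$ converge to those of the limit.
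\end{quote}

\paragraph{Proofs of the technical results.}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
We use the seminorm of Hairer and Mattingly~\cite{HM}. For complex-valued $\varphi$, set
\[
[\varphi]=\sup_{z,z'}\frac{|\varphi(z)-\varphi(z')|}{2+\delta|p|+\delta|p'|},\qquad\delta=\frac{\kappa}{2B}.
\]
Let $\eta=\eta_0$ and $x=|p|+|p'|$. An optimal coupling and (C1) give
\[
|P_j\varphi(z)-P_j\varphi(z')|\leq[\varphi]\Big(2\|P_j(z,\cdot)-P_j(z',\cdot)\|_{\rm TV}+\delta(\varrho x+2B)\Big).
\]
The bracket is at most $2-\kappa+\delta\varrho x$ if $x\leq4B/(1-\varrho)$, and at most $2+\delta x(1+\varrho)/2$ otherwise. Hence $[P_j\varphi]\leq\alpha[\varphi]$ for some $\alpha=\alpha(\varrho,B,\kappa)<1$.

By duality, $P_0\cdots P_{N-1}$ is a contraction on probability measures, for the total variation distance with weight $1+\delta|p|$. It therefore has a unique invariant law $\pi$, and $\int|p|\,d\pi\leq B/(1-\varrho)$. By (C3), $|\EE_z\Delta_j-\EE_\pi\Delta_j|\leq CG\alpha^j(1+|p|)$. Summing over $j$ proves~(b).

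Now let $\eta=\eta_0+\theta$. By the Cameron--Martin formula, $P_j^\eta\varphi$ and $g_j^\eta(z)=\EE(\Delta_j\,|\,z_j=z)$ are obtained by inserting the weight
\[
\mathcal{Z}=\exp\Big(\eps^{-1}\theta\cdot W^j_\tau-\tfrac12\eps^{-2}\tau\,\theta\cdot\theta\Big)
\]
into the expectations for $\eta_0$. This defines them for complex $\theta$ as well. We have $\EE\mathcal{Z}=1$ and $\EE|\mathcal{Z}-1|^2=\exp(|\theta|^2\tau/\eps^2)-1$. Fix a state $z_*$ with zero momentum. We subtract $\varphi(z_*)$ from $\varphi$ and apply the Cauchy--Schwarz inequality. For $|\theta|\sqrt\tau\leq\eps$ this gives
\begin{equation}
\label{eq:perturbation}
\big|(P_j^\eta-P_j^{\eta_0})\varphi(z)\big|\leq C\,\frac{|\theta|\sqrt\tau}{\eps}\,[\varphi]\,(1+|p|).
\end{equation}
If $|\theta|<c\eps/\sqrt\tau$ with $c$ small, it follows that, with $\alpha'=(1+\alpha)/2$,
\[
[P_j^\eta\varphi]\leq\alpha'[\varphi],\qquad|P_j^\eta\varphi(z_*)-\varphi(z_*)|\leq C[\varphi],\qquad|g_j^\eta(z)|\leq CG(1+|p|).
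\]
Consider the entire functions $h_j(\eta)=P_0^\eta\cdots P_{j-1}^\eta g_j^\eta(z_*)$. Telescoping shows that $|h_j|\leq CG$ and $|h_{j+N}-h_j|\leq CNG(\alpha')^j$ on this ball. Their Ces\`aro means thus converge uniformly, and the contraction shows that the limit is unchanged if $z_*$ is replaced by another point. This proves~(a).
\end{proof}

The contraction and~\eqref{eq:perturbation} also show that the invariant law $\pi_\eta$ is continuous in $\eta$ for the weighted total variation distance.

\begin{proof}[Proof of Lemma~\ref{lem:overlap}]
Conditions (C1) and (C3) follow from
\begin{equation}
\label{eq:momentum}
p_t=\rme^{-\gamma t}p_0+\int_0^t\rme^{-\gamma(t-t')}\Big(\big(f(t',q_{t'})+\eta\big)\,dt'+\eps\,dW_{t'}\Big).
\end{equation}
Given $z$ and $z'$, choose lifts which realize their distance. Let $D$ be the cubic polynomial with $(D,\dot D)(0)=z'-z$ and $(D,\dot D)(\tau)=0$. If $q_t$ is the solution started at $z$, then $q_t+D(t)$ solves~\eqref{eq:general} from $z'$, with $dW$ replaced by $dW+u\,dt$, where
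\[
\eps u=\ddot D+\gamma\dot D+f(t,q_t)-f(t,q_t+D).
\]
The two solutions agree at time $\tau$. By Girsanov's theorem and the inequality $\mathrm{TV}^2\leq1-\rme^{-\mathrm{KL}}$ between total variation and relative entropy,
\[
\|P_j(z,\cdot)-P_j(z',\cdot)\|_{\rm TV}^2\leq1-\exp\big(-\|u\|_\infty^2/2\big).
\]
Bounding the difference of the forces by $2\sup|f|$ gives (C2). Using the Lipschitz constant instead gives~\eqref{eq:TV}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:positive}}

\paragraph{Strong damping.}
Let $d=1$ and $y=p+\gamma q/2$. Equation~\eqref{eq:general} becomes
\[
dq=\Big(y-\frac\gamma2q\Big)dt,\qquad dy=\Big(-\frac\gamma2y+\frac{\gamma^2}4q+f(t,q)+\eta\Big)dt+\eps\,dW.
\]
This system is cooperative when $\partial_qf\geq-\gamma^2/4$. For a fixed noise, its solution is then nondecreasing in the initial point and in $\eta$, for the componentwise order in $(q,y)$. Under the hypothesis of~(i), this applies to $f=-V'+F$.

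Let $T$ be the period of the drive, and let $P^\eta$ be the transition operator over one period. By the proof of Lemma~\ref{lem:chain}, the limit $\chi(z)=\lim_l\big(\EE_zq_{lT}-lTv(\eta)\big)$ exists. The function $\chi-q$ is periodic in $q$ and is $\mathrm{O}(1+|p|)$. Moreover $\chi$ is nondecreasing, and $P^\eta\chi=\chi+Tv(\eta)$. For any $\eta'$, stationarity gives $Tv(\eta')=\int(P^{\eta'}\chi-\chi)\,d\pi_{\eta'}$, so that
\[
T\big(v(\eta')-v(\eta)\big)=\int(P^{\eta'}-P^\eta)\chi\,d\pi_{\eta'}.
\]
We divide by $\eta'-\eta$, expand the weight $\mathcal{Z}$ to first order and use the continuity of $\pi_\eta$. The result is
\[
Tv'(\eta)=\eps^{-1}\int\EE_z\big[\chi(z_T)W_T\big]\,\pi_\eta(dz).
\]
Condition on the bridge $W_t-tW_T/T$, which is independent of $W_T$. Increasing $W_T$ has the same effect as increasing the bias, so $\chi(z_T)$ is a nondecreasing function of $W_T$. Since $f$ is bounded, both $q_T$ and $y_T$ tend to $\pm\infty$ as $W_T\to\pm\infty$, and so does $\chi(z_T)$. A nondecreasing, non-constant function of $W_T$ has a positive covariance with $W_T$. This proves~(i).

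\paragraph{High temperature.}
The drives are exactly the functions $F=\ddot X+\gamma\dot X$ with $X:\RR\to\RR^d$ smooth and periodic. The process $q_t-X(t)$ has the same average velocity as $q_t$, and it solves~\eqref{eq:general} with the field
\begin{equation}
\label{eq:shaking}
f_X(t,q)=-\nabla V\big(q+X(t)\big).
\end{equation}
We call such a field a \emph{shaking}, and write $v_X$ for its velocity. The bound and the Lipschitz constant of $f_X$ do not depend on $X$.

For $\beta\leq1$, the process $z/\eps$ solves an equation of the same type. Its noise has amplitude one, its bias is $\eta/\eps$, and its force and torus are bounded independently of $\beta$. We apply Lemmas~\ref{lem:chain} and~\ref{lem:overlap} to it, with $\Delta_j$ the integral of $f_X$ over a step. The long time average of $f_X$ is $\gamma v(\eta)-\eta$. This function is therefore holomorphic and bounded by $C$ for $|\eta|<c\eps$. Cauchy's estimate gives~(ii).

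\subsection{Proof of Theorem~\ref{thm:main}}

We first enlarge the class of drives. Within the larger class we construct cycles whose response is explicit at low temperature. We then show that convex combinations of these responses give every polynomial. The four lemmas stated along the way are proved at the end of the section. We denote by $\cJ(h)$ the Taylor polynomial of degree $n$ at $0$ of a function $h$.

\paragraph{Admissible fields.}
We call a field \emph{admissible} if it has the form
\[
f(t,q)=-\int_\M\nabla V(q+x)\,\nu_t(dx)+u(t).
\]
Here the probability measures $\nu_t$ and the vectors $u(t)$ are periodic and piecewise continuous in $t$, and the \emph{uniform part} $u$ is bounded with zero mean. These are relaxed controls in the sense of~\cite{Warga}.

\begin{lemma}[Realization]
\label{lem:realization}
Fix $\eps>0$. Every interior point of the convex hull of $\{\cJ(v_f):f\text{ admissible}\}$ is equal to $\cJ(v_X)$ for some shaking $X$.
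\end{lemma}

Choose a basis $k_1,\dots,k_d\in\Sigma$ of $\RR^d$ whose \emph{graph} is connected, two vectors being joined when they are not orthogonal. Such a basis exists: if the vectors already chosen span $E\neq\RR^d$, irreducibility provides a further one outside $E\cup E^\perp$. Define $e_1,\dots,e_d$ by $k_j\cdot e_l=\pi\delta_{jl}$, and fix an index $i$. We distinguish two cases.
\begin{itemize}
\item If $d\geq2$, let $\Sigma_0=\{k_1,\dots,k_d\}$, $\Gamma=2e_1\ZZ+\dots+2e_d\ZZ$ and $e=e_i$.
\item If $d=1$, rescale lengths so that the minimal period of $V$ is $2\pi$, and take $k_1>0$. Let $\Sigma_0\subset\Sigma$ be a finite set of positive integers which contains $k_1$ and has greatest common divisor one. Let $\Gamma=2\pi\ZZ$ and $e=\pi$.
\end{itemize}
In both cases $2e\in\Gamma$. All the fields below are $\Gamma$-periodic.

Let $U$ be a real trigonometric polynomial with frequencies in $\pm\Sigma_0$. If its coefficients are small enough, then
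\[
\nu(dx)=\frac1{|\M|}\Big(1+\sum_{k\in\pm\Sigma_0}\frac{\widehat U_k}{\widehat V_k}\,\rme^{-\ri k\cdot x}\Big)dx
\]
is a probability measure, and $\int\nabla V(q+x)\,\nu(dx)=\nabla U(q)$. We fix $\delta>0$ such that this holds whenever all $|\widehat U_k|\leq\delta$. For $d=1$ we also require $\delta\sum_{k\in\Sigma_0}k\leq\gamma^2/4$. Set
\[
U_0(q)=-\delta\sum_{j=1}^d\cos(k_j\cdot q),\qquad U_1(q)=U_0(q-e_i).
\]
The critical points of these functions are nondegenerate. The origin is a minimum of $U_0$ and a saddle of $U_1$. The matrix $\nabla^2U_1(0)=\delta\big(\sum_{j\neq i}k_j\otimes k_j-k_i\otimes k_i\big)$ has exactly one negative eigenvalue, which we write as $-(\lambda^2+\gamma\lambda)$ with $\lambda>0$. Let $\bn$ be a corresponding unit eigenvector. We have $k_i\cdot\bn\neq0$, and we choose the sign so that $k_i\cdot\bn>0$.

\paragraph{Steering.}
A \emph{steering} is a field $f^\circ$ on a time interval $[0,\ell)$, piecewise constant in time, whose values are taken from the following table. All these fields vanish at $q=0$, and $S=-\nabla_qf^\circ(t,0)$ denotes their stiffness.
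\[
\begin{array}{lll}
\text{field}&\text{stiffness }S&\text{uniform part}\\ \hline
0&0&0\\
\mp\delta k_j\sin(k_j\cdot q)&\pm\delta\,k_j\otimes k_j&0\\
V'(q^*)-V'(q^*+q)\quad(d=1)&\max V''&V'(q^*)\\
\theta\,(1-\cos k_1q),\ |\theta|\leq\delta\quad(d=1)&0&\theta
\end{array}
\]
Here $q^*$ is a maximizer of $V''$. We require the uniform parts to have integral zero over $[0,\ell)$.

Extend $S$ by $\nabla^2U_0(0)$ for $t<0$ and by $\nabla^2U_1(0)$ for $t\geq\ell$. Let $\zeta:\RR\to\RR^d$ be the $C^1$ solution of
\begin{equation}
\label{eq:adjoint}
\ddot\zeta-\gamma\dot\zeta+S(t)\zeta=0,\qquad\zeta(t)=\rme^{-\lambda(t-\ell)}\bn\quad\text{for }t\geq\ell.
\end{equation}
It also decays exponentially as $t\to-\infty$, since $\nabla^2U_0(0)$ is positive definite. Given a continuous function $g:[0,\ell]\to\RR^d$ with zero integral, extended by zero, we set
\[
w=\frac1{\|\zeta\|_{L^2}}\int_\RR\zeta\,dt,\qquad s=\frac1{\|\zeta\|_{L^2}}\int_\RR\zeta\cdot g\,dt.
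\]
Since $\zeta$ is not constant on $[0,\ell]$, every value of $s$ is obtained for some $g$. The next lemma is the only place where the condition $\gamma^2<4\max V''$ is used.

\begin{lemma}[Steering]
\label{lem:steering}
For each $i$ there is a dense set of unit vectors $\widehat w$, each of which is the limit of $w/|w|$ along a sequence of steerings with $|w|\to\infty$.
\end{lemma}

\paragraph{Relaxation at low temperature.}
From now on
\[
\eta=\eps b,\quad|b|\leq1,\qquad\Lambda=\lceil\log(1/\eps)\rceil,\qquad L=\Lambda^3,
\]
and $\eps$ is small. Constants do not depend on $\eps$ or $b$. ``With high probability'' means with probability at least $1-C\eps$. We identify a position $q$ with the rest state $(q,0)$.

On a time interval of length $\mathrm{O}(L)$, the event
\[
\Omega=\big\{|W_t-W_{t'}|\leq\Lambda\text{ whenever }|t-t'|\leq1\big\}
\]
has high probability. On $\Omega$, integration by parts over unit intervals gives, for any fixed matrix $\cA$,
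\begin{equation}
\label{eq:convolution}
\Big|\int_{t_0}^t\rme^{(t-t')\cA}(0,dW_{t'})\Big|\leq C\Lambda\Big(1+\int_0^{t-t_0}\|\rme^{t'\cA}\|\,dt'\Big).
\end{equation}

\begin{lemma}[Relaxation]
\label{lem:relaxation}
Let $f=-\nabla U$, where $U$ is a translate of $U_0$, and let $H=|p|^2/2+U(q)$. There is $r>0$ such that the following statements hold with high probability, uniformly for $p_0$ in a bounded set.
\begin{enumerate}[(a)]
\item $H(z_t)+\frac\gamma2\int_0^t|p_{t'}|^2dt'\leq H(z_0)+C\eps^2L$ for all $t\leq L$.
\item If $z_0$ is within distance $r$ of a minimum $\bar z$ of $U$, then $|z_t-\bar z|\leq C\big(\rme^{-ct}|z_0-\bar z|+\eps\Lambda\big)$ for $t\leq L$. Two such solutions with the same noise satisfy $|z_t-z'_t|\leq C\rme^{-ct}$.
\item For any $z_0$, the point $z_L$ is within distance $C\eps\Lambda$ of a minimum of $U$.
\end{enumerate}
\end{lemma}

When $d\geq2$, the set of minima of $U_1$ is $e+\Gamma$. When $d=1$, there are $k_1$ minima in $(0,2\pi)$, and we need to merge them.

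\begin{lemma}[Gathering]
\label{lem:gathering}
Let $d=1$. There is an admissible field without uniform part, on a time interval of some length $\ell'$, whose flow for $\eps=\eta=0$ sends every minimum of $U_1$ in $(0,2\pi)$ to within distance $r/2$ of $\pi$.
\end{lemma}

\paragraph{The cycle.}
Fix $i$, a steering $f^\circ$ and a function $g$. The cycle starts at time $-L$ and has five stages:
\begin{enumerate}[I.]
\item $f=-\nabla U_0$ on $[-L,0)$;
\item $f=f^\circ+\eps g$ on $[0,\ell)$;
\item $f=-\nabla U_1$ on $[\ell,\ell+L)$;
\item the field of Lemma~\ref{lem:gathering} for a time $\ell'$ (for $d\geq2$ this stage is omitted and $\ell'=0$);
\item $f=-\nabla U_0(\cdot-e)$ for a time $L$.
\end{enumerate}
Its duration is $T=3L+\ell+\ell'$. We extend it by $f(t+T,q)=f(t,q-e)$. The resulting field is admissible, has period $2T$, and is bounded independently of $\eps$. Let $\Psi(x)=\sqrt{2/\pi}\int_0^x\rme^{-y^2/2}dy$.

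\begin{prop}
\label{prop:cycle}
As $\eps\to0$, the Taylor polynomial $\cJ$ of the function $b\mapsto Tv_f(\eps b)$ converges to that of $b\mapsto\Psi(w\cdot b+s)\,e$.
\end{prop}

\begin{proof}
\emph{Step 1: each cycle resets the particle.}
Start the cycle from any point with bounded momentum. By~\eqref{eq:momentum}, the momentum at the beginning of stage~III is bounded with high probability. By Lemma~\ref{lem:relaxation}(c), this stage ends within $C\eps\Lambda$ of a minimum of $U_1$. By Gronwall's lemma on $\Omega$, stage~V then begins within distance $r$ of $e+\Gamma$. By Lemma~\ref{lem:relaxation}(b), the cycle ends within $C\eps\Lambda$ of $e+\Gamma$ with high probability.

Now run two such solutions with the same noise. With high probability, their distance modulo $\Gamma$ is at most $C\rme^{-cL}$ one unit of time before the end of the cycle. By~\eqref{eq:TV}, their final laws are at distance at most $C\eps+C\eps^{-1}\rme^{-cL}\leq1/2$. The chain with step $T$ on $(\RR^d/\Gamma)\times\RR^d$ therefore satisfies (C1)--(C3), with $\varrho=\kappa=1/2$, $B=C$ and $G=CT$. By Lemma~\ref{lem:chain}(a),
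\begin{equation}
\label{eq:holomorphic}
b\mapsto Tv_f(\eps b)\text{ is holomorphic and bounded by }CT\text{ for }|b|<c/\sqrt T.
\end{equation}

\emph{Step 2: the unstable coordinate.}
Start the cycle with $|z_{-L}|\leq C\eps\Lambda$, and let $t_*=\ell+(4\lambda)^{-1}\log(1/\eps)$. Up to time $t_*$ the equation reads
\[
dq=p\,dt,\qquad dp=\big(-S(t)q-\gamma p+\mathrm{O}(|q|^2)\big)dt+\eps\big((b+g)\,dt+dW\big).
\]
By Lemma~\ref{lem:relaxation}(b) and Gronwall's lemma, $|z_t|\leq C\eps\Lambda$ on $[-L,\ell]$ with high probability. After time $\ell$, the linear part has the simple eigenvalue $\lambda$, with eigenvector $(\bn,\lambda\bn)$. Its other eigenvalues have negative real parts. Duhamel's formula, \eqref{eq:convolution} and a continuity argument give
\[
|z_t|\leq C\eps\Lambda\,\rme^{\lambda(t-\ell)}\leq C\eps^{3/4}\Lambda\qquad\text{on }[\ell,t_*].
\]
Indeed, the quadratic term contributes at most $C\eps^2\Lambda^2\rme^{2\lambda(t-\ell)}$, which is negligible. Applying Duhamel's formula to the stable component alone, we obtain
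\[
z_{t_*}=x\,(\bn,\lambda\bn)+\mathrm{O}(\eps\Lambda)
\]
for some $x\in\RR$, with a remainder in the stable subspace.

To compute $x$, set $Y_t=\zeta\cdot p_t+(\gamma\zeta-\dot\zeta)\cdot q_t$. By~\eqref{eq:adjoint},
\[
dY_t=\eps\,\zeta\cdot\big((b+g)\,dt+dW_t\big)+\mathrm{O}\big(|\zeta|\,|q_t|^2\big)\,dt.
\]
We have $Y_{-L}=\mathrm{O}(\rme^{-cL})$. The linear form $\bn\cdot(p+(\gamma+\lambda)q)$ vanishes on the stable subspace, so that $Y_{t_*}=\eps^{1/4}(\gamma+2\lambda)x$. Therefore
\[
(\gamma+2\lambda)x=\eps^{3/4}\big(\Xi+\mathrm{O}(\eps^{1/2}\Lambda^2)\big),\qquad\Xi=\int_{-L}^{t_*}\zeta\cdot\big((b+g)\,dt+dW_t\big).
\]
The variable $\Xi$ is Gaussian. Up to errors $\mathrm{O}(\eps^{1/4})$, its mean is $\|\zeta\|_{L^2}(w\cdot b+s)$ and its variance is $\|\zeta\|_{L^2}^2$. Hence
\begin{equation}
\label{eq:sign}
\EE(\mathrm{sign}\,\Xi)=\Psi(w\cdot b+s)+\mathrm{O}(\eps^{1/4}),\qquad\mathbb{P}\big(|\Xi|<\eps^{1/8}\big)=\mathrm{O}(\eps^{1/8}).
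\end{equation}

\emph{Step 3: the fall from the saddle.}
Suppose that $|\Xi|\geq\eps^{1/8}$ and that the estimates of Step~2 hold. Then $x$ has the sign of $\Xi$, and $c\eps^{7/8}\leq|x|\leq C\eps^{3/4}\Lambda$. The energy $H=|p|^2/2+U_1(q)$ satisfies
\[
H(z_{t_*})-U_1(0)=-\tfrac12\gamma\lambda\,x^2\big(1+\mathrm{o}(1)\big)\leq-c\eps^{7/4}.
\]
We apply Lemma~\ref{lem:relaxation}(a) from time $t_*$. Since $\eps^2L=\mathrm{o}(\eps^{7/4})$, with high probability $U_1(q_t)<U_1(0)$ until the end of stage~III.

The particle therefore does not cross any of the hyperplanes $k_j\cdot(q-e_i)\in\pi+2\pi\ZZ$, on which $U_1\geq U_1(0)$. These hyperplanes cut $\RR^d$ into cells, each containing one minimum of $U_1$. Since $k_i\cdot\bn>0$, the point $q_{t_*}$ lies in the cell of $(\mathrm{sign}\,\Xi)\,e_i$. By Lemma~\ref{lem:relaxation}(c), stage~III ends near this minimum. As in Step~1, the cycle then ends within $C\eps\Lambda$ of $(\mathrm{sign}\,\Xi)\,e$.

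\emph{Step 4: conclusion.}
Start the process at rest at the origin. By~\eqref{eq:momentum} and Step~1, applied to the preceding cycle, each cycle begins with high probability in the situation of Step~2, up to a translation. The displacement during this cycle is thus $(\mathrm{sign}\,\Xi)\,e+\mathrm{O}(\eps\Lambda)$, outside an event of probability $\mathrm{O}(\eps^{1/8})$. Its $L^2$ norm is at most $CT$. By~\eqref{eq:sign} and the Cauchy--Schwarz inequality, the function
\[
\mathcal{E}(b)=Tv_f(\eps b)-\Psi(w\cdot b+s)\,e
\]
is $\mathrm{O}(T\eps^{1/16})$ for real $|b|\leq1$.

By~\eqref{eq:holomorphic}, $\mathcal{E}$ is holomorphic and $\mathrm{O}(T)$ for complex $|b|<c/\sqrt T$. Let $\theta^{n+1}=\eps^{1/16}$. Then $\cJ(\mathcal{E})$ is $\mathrm{O}(T\theta^{n+1})$ on the real ball of radius $c\theta/\sqrt T$. Its coefficients are therefore $\mathrm{O}(T^{1+n/2}\theta)$, which tends to zero.
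\end{proof}

\paragraph{Conclusion of the proof.}
Let $\mathcal{S}$ be the set of the polynomials $\cJ\big(\Psi(w\cdot b+s)\,e\big)$, for all $i$, all steerings and all $s\in\RR$. We claim that $0$ is interior to the convex hull of $\mathcal{S}$, in the space of polynomial maps of degree at most $n$.

If not, some nonzero linear form $\mathcal{F}$ is nonnegative on $\mathcal{S}$. This means that
\[
\sum_{j=0}^n\Pi_j(w)\,\Psi^{(j)}(s)\geq0,\qquad\text{where}\quad\Pi_j(w)=\frac1{j!}\,\mathcal{F}\big(b\mapsto(w\cdot b)^je\big).
\]
The vectors $e$ form a basis of $\RR^d$ as $i$ varies, and the powers of linear forms span all polynomials. We may therefore choose $i$ for which some $\Pi_j$ is not identically zero. Take the largest such $j$, divide by $|w|^j$ and apply Lemma~\ref{lem:steering}. We obtain $\Pi_j(\widehat w)\Psi^{(j)}(s)\geq0$ for all unit vectors $\widehat w$ and all $s$. Since $\Psi$ is odd, this expression changes sign under $(\widehat w,s)\mapsto(-\widehat w,-s)$. It must vanish identically, which is a contradiction.

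The convex hull of finitely many elements of $\mathcal{S}$ thus contains a ball centered at $0$. We apply Proposition~\ref{prop:cycle} to the corresponding cycles, for which $T/(3L)\to1$. For all small $\eps$, the convex hull of the polynomials $\cJ\big(3Lv_f(\eps\,\cdot)\big)$, with $f$ admissible, contains a fixed ball centered at $0$. Since $R(0)=0$, the polynomial $3LR(\eps\,\cdot)$ is $\mathrm{O}(\eps L)$, so it lies in the interior of this ball for small $\eps$. Undoing the scaling, we see that $R$ satisfies the hypothesis of Lemma~\ref{lem:realization}. The drive $F=\ddot X+\gamma\dot X$ has the required property. \qed

\paragraph{Proofs of the technical results.}

\begin{proof}[Proof of Lemma~\ref{lem:realization}]
\emph{Continuity.} Suppose that $f_l$ and $f$ have a common period and are uniformly bounded and Lipschitz. Suppose also that $\int_0^t(f_l-f)(t',q)\,dt'\to0$ for all $t$ and $q$. Approximating the solution for $f$ by step functions, we see that this convergence also holds along that solution. By Gronwall's lemma, the solutions driven by the same noise converge on bounded time intervals, and their differences are bounded by deterministic constants. Lemmas~\ref{lem:overlap} and~\ref{lem:chain}(b) give $v_{f_l}\to v_f$ pointwise. By~($\ast$), $\cJ(v_{f_l})\to\cJ(v_f)$.

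\emph{Approximation by shakings.} Let $f$ be admissible. Subtracting from $q$ a periodic solution of $\ddot X+\gamma\dot X=u$ removes the uniform part and translates $\nu_t$, without changing the velocity. So assume $u=0$. Cut the period into $l$ equal intervals. On each of them, choose a step function whose normalized occupation measure is within Wasserstein distance $1/l$ of the average of $\nu_t$. Smoothing the jumps on a set of measure $1/l$ gives shakings $X_l$ to which the previous paragraph applies.

\emph{Convex combinations.} Let $R$ be an interior point of the convex hull. It is interior to the hull of finitely many points, which we may now take of the form $\cJ(v_{X_1}),\dots,\cJ(v_{X_M})$. There are then a closed ball $\mathcal{B}$ centered at $R$ and affine functions $\theta_j>0$ on $\mathcal{B}$ such that
\[
\sum_j\theta_j(R')=1,\qquad\sum_j\theta_j(R')\,\cJ(v_{X_j})=R'\qquad(R'\in\mathcal{B}).
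\]
Let $\chi$ be a smooth function, equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$. For a large $T$, put $t_j=T(\theta_1+\dots+\theta_j)$. Define a smooth $T$-periodic shaking by
\[
X^{R'}(t)=\sum_j\chi(t-t_{j-1})\,\chi(t_j-t)\,X_j(t),\qquad0\leq t\leq T.
\]
It agrees with $X_j$ on $[t_{j-1}+1,t_j-1]$. We apply Lemma~\ref{lem:chain}(b) to $X^{R'}$ on $[0,T]$, and to each $X_j$ on the whole periods of $X_j$ contained in its interval. The remaining time is bounded, and so is $\EE|p_t|$. The constants of Lemma~\ref{lem:overlap} are the same for all shakings, so that
\[
v_{X^{R'}}(\eta)=\sum_j\theta_j(R')\,v_{X_j}(\eta)+\mathrm{O}(1/T),
\]
uniformly in $R'\in\mathcal{B}$ and $|\eta|\leq1$. By~($\ast$), the map $\Theta(R')=\cJ(v_{X^{R'}})$ converges uniformly to the identity as $T\to\infty$. It is continuous by the first paragraph. For large $T$, Brouwer's theorem gives a fixed point of $R'\mapsto R+R'-\Theta(R')$ in $\mathcal{B}$, and at this point $\Theta(R')=R$.
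\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:steering}]
In reversed time, $\xi(t)=\zeta(\ell-t)$ solves $\ddot\xi+\gamma\dot\xi+S\xi=0$ with initial state $(\bn,\lambda\bn)$. Let $\mathcal{R}$ be the closure of the set of states $(\xi,\dot\xi)$ reachable with the stiffnesses of the table. We ignore the constraint on the uniform parts for now. The set $\mathcal{R}$ is invariant under the corresponding forward flows.

With $S=0$, the state converges to $(\xi+\dot\xi/\gamma,0)$. The closed set $\mathcal{R}_0=\{\xi:(\xi,0)\in\mathcal{R}\}$ therefore contains $(1+\lambda/\gamma)\bn\neq0$. We show that $\mathcal{R}_0=\RR^d$.

Starting from $(\xi,0)$, use $S=\pm\delta k_j\otimes k_j$ for a time $t$, and then $S=0$ forever. The component of $\xi$ orthogonal to $k_j$ is unchanged. The component along $k_j$ is multiplied by a factor which is continuous in $t$ and equals $1\mp\delta|k_j|^2t/\gamma+\mathrm{O}(t^2)$. These factors cover a neighborhood of $1$. By iteration, $\mathcal{R}_0$ is invariant under $\exp(t\,k_j\otimes k_j)$ for all $t\in\RR$.

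If $d=1$, this shows that $\mathcal{R}_0$ is invariant under positive dilations. The oscillator with $S=\max V''>\gamma^2/4$ is underdamped, and half an oscillation maps $(\xi,0)$ to $(-c\xi,0)$ with $c>0$. Hence $\mathcal{R}_0=\RR$.

If $d\geq2$, write $E_{jl}=k_j\otimes k_l$ and $a_{jl}=k_j\cdot k_l$. Let $\mathfrak{g}$ be the Lie algebra generated by the $E_{jj}$. We have
\[
[E_{jj},E_{ll}]=a_{jl}(E_{jl}-E_{lj}),\qquad[E_{jj},E_{jl}-E_{lj}]=a_{jj}(E_{jl}+E_{lj})-2a_{jl}E_{jj}.
\]
Thus $E_{jl}\in\mathfrak{g}$ whenever $a_{jl}\neq0$. If $a_{jl}=0$, then $[E_{jj'},E_{ll}]=a_{j'l}E_{jl}$. Induction along a shortest path in the graph of the basis shows that $\mathfrak{g}$ contains every $E_{jl}$, and hence every matrix. The one-parameter groups $\exp(tE_{jj})$ therefore generate the group of matrices with positive determinant. This group is transitive on $\RR^d\setminus\{0\}$, so $\mathcal{R}_0=\RR^d$.

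It follows that the values of $\xi_\infty=\xi+\dot\xi/\gamma$ at reachable states are dense. Take such a state with $\xi_\infty\neq0$, and append an interval of length $\ell_0$ on which $S=0$. For $d=1$ we use on this interval the last field of the table, with $\theta=\mathrm{O}(1/\ell_0)$ chosen to cancel the integral of the uniform parts. For large $\ell_0$ this gives a steering, and
\[
\int_\RR\zeta=\ell_0\,\xi_\infty+\mathrm{O}(1),\qquad\|\zeta\|_{L^2}^2=\ell_0|\xi_\infty|^2+\mathrm{O}(1).
\]
Hence $w=\sqrt{\ell_0}\,\big(\xi_\infty/|\xi_\infty|+\mathrm{o}(1)\big)$ as $\ell_0\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:relaxation}]
By It\^o's formula, $dH=(-\gamma|p|^2+\eps b\cdot p+d\eps^2/2)\,dt+\eps\,p\cdot dW$. By the exponential martingale inequality,
\[
\eps\int_0^tp\cdot dW\leq\frac\gamma4\int_0^t|p|^2+\eps^2\Lambda^2\quad\text{for all }t,
\]
with probability at least $1-\rme^{-\gamma\Lambda^2/2}$. Together with $\eps b\cdot p\leq\gamma|p|^2/4+\eps^2/\gamma$, this gives~(a).

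At a minimum the linearized equation is exponentially stable. For small $r$, the first bound in~(b) follows on $\Omega$ from Duhamel's formula and~\eqref{eq:convolution}. The difference of two solutions solves the linearized equation with a perturbation $\mathrm{O}(r)$ of its matrix, which gives the second bound.

Part~(c) is a form of the classical fact that small noise leaves a saddle in logarithmic time~\cite{Kifer}. We give a proof which covers degenerate noise and all initial points. Let $\bar z$ be an equilibrium which is not a minimum. We first claim that, for small $r$ and any initial point,
\begin{equation}
\label{eq:escape}
\mathbb{P}\big(|z_t-\bar z|\leq r\text{ for all }t\leq\Lambda^2\big)\leq C\eps^{-1}\rme^{-c\Lambda^2}.
\end{equation}
The linearization $\cA$ at $\bar z$ is hyperbolic and has a positive eigenvalue. There is thus a quadratic form $\mathcal{Q}$ whose derivative along the linear flow is at least $|z|^2$, and $\mathcal{Q}$ is positive on unstable eigenvectors. The system $\dot z=\cA z+(0,\phi)$ is controllable. Choose $\phi$, supported in $[0,1]$ and of unit $L^2$ norm, which steers it from $0$ to an unstable eigenvector $z_{\rm u}$ at time~$1$. Decompose $W_t=W_t^\perp+\xi\int_0^t\phi$, where $\xi$ is a standard Gaussian variable independent of $W^\perp$.

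Fix $W^\perp$, and suppose that two values $\xi$ and $\xi'$ both realize the event in~\eqref{eq:escape}. The difference $D$ of the two solutions satisfies
\[
\dot D=\big(\cA+\mathrm{O}(r)\big)D+\eps(\xi-\xi')(0,\phi),\qquad D(0)=0.
\]
Hence $D(1)=\eps(\xi-\xi')(z_{\rm u}+\mathrm{O}(r))$, and $\mathcal{Q}(D(1))\geq c\eps^2|\xi-\xi'|^2$. For $t\geq1$ we have $\frac d{dt}\mathcal{Q}(D)\geq|D|^2/2\geq c\mathcal{Q}(D)$. As $|D|\leq2r$ up to time $\Lambda^2$, it follows that $|\xi-\xi'|\leq C\eps^{-1}\rme^{-c\Lambda^2}$. This proves~\eqref{eq:escape}.

Now work on the intersection of $\Omega$ with the event in~(a). There the momentum and $\int_0^L|p|^2$ are bounded. On each unit interval, the path is $\mathrm{O}(\eps\Lambda)$-close to a solution of the noiseless, unbiased equation. Such a solution is an equilibrium if $\int|p|^2=0$. By compactness, there is $c>0$ such that every unit interval with $\int|p|^2\leq c$ is spent within distance $r$ of an equilibrium. Only boundedly many of the intervals $[j,j+1]$ violate this condition.

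The interval $[0,L/2]$ contains $\lfloor\Lambda/2\rfloor$ consecutive windows of length $\Lambda^2$. For small $\eps$, one of them is thus entirely spent within distance $r$ of a single equilibrium. By~\eqref{eq:escape} and a union bound over windows and equilibria, this equilibrium is a minimum with high probability. Part~(b), which holds pathwise on $\Omega$, then gives~(c).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gathering}]
The minima in question lie in $[\pi-\rho_0,\pi+\rho_0]$, where $\rho_0=\pi-\pi/k_1$. Define $\rho$ and $f$ by
\[
\ddot\rho+\gamma\dot\rho=-\delta\sum_{k\in\Sigma_0}\sin^2(k\rho),\qquad\rho(0)=\rho_0,\quad\dot\rho(0)=0,
\]
\[
f(t,q)=-\delta\sum_{k\in\Sigma_0}\sin\big(k\rho(t)\big)\sin\big(k(q-\pi)\big).
\]
The functions $\pi$ and $\pi\pm\rho(t)$ solve $\ddot q+\gamma\dot q=f(t,q)$. Since $|\partial_qf|\leq\gamma^2/4$, the comparison principle from the proof of Proposition~\ref{prop:positive} applies. In particular $\rho\geq0$.

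The function $\rme^{\gamma t}\dot\rho$ is nonincreasing, so $\rho$ is nonincreasing and has a limit $\rho_\infty\in[0,\pi)$. The equation for $\rho$ then forces $\dot\rho\to0$ and $\sin(k\rho_\infty)=0$ for all $k\in\Sigma_0$. Since these integers have greatest common divisor one, $\rho_\infty=0$. The solutions started at the minima remain between $\pi-\rho$ and $\pi+\rho$, in both coordinates $q$ and $p+\gamma q/2$. They therefore converge to $(\pi,0)$, and it suffices to take $\ell'$ large.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:classification}}

Join two elements of $\Sigma$ when they are not orthogonal. The connected components span mutually orthogonal subspaces, which we call blocks. Up to a constant, $V$ is a sum of irreducible periodic potentials on these blocks. The dynamics~\eqref{eq:Langevin} splits accordingly, and it is free on the orthogonal complement of the blocks. The potential is separable exactly when all blocks have dimension one.

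If the condition of the corollary holds, some block satisfies the hypotheses of Theorem~\ref{thm:main}. We apply the theorem on this block with $R(\eta)=-\eta$. We leave the other components undriven, so that their velocity vanishes at zero bias. If the condition fails, Proposition~\ref{prop:positive}(i) shows that $Dv(0)$ is diagonal with positive entries in suitable orthonormal coordinates, for every drive and every temperature. \qed

\subsection{Proof of Theorem~\ref{thm:harmonic}}
\label{sec:proof_harmonic}

For large $A$, the potential acts only near the turning points of the forced oscillation, where it gives the particle a kick. This picture is familiar for phase-modulated optical lattices~\cite{Moore}. For small $m$, the kicked dynamics reduces to a noisy circle map. We compute the response of this map by a Fourier expansion in the spirit of Rechester and White~\cite{RW}. Lemma~\ref{lem:chain} allows us to pass to both limits in the mobility.

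\paragraph{Scaling.}
Let $X$ be the harmonic solution of $m\ddot X+\gamma\dot X=a\cos(\omega t)$. Set $y=q-X$, and now write $p$ for $m\dot y/\gamma$. We take $\pi/\omega$ as the unit of time and shift the time origin so that $X=A\cos\pi t$. Then
\begin{equation}
\label{eq:scaled}
dy=\nu p\,dt,\qquad dp=\Big(-\nu p-K\sqrt{\pi A/2}\,\sin(y+A\cos\pi t)+b\Big)dt+\sigma\,dW,
\end{equation}
where
\[
\nu=\frac{\pi\gamma}{m\omega},\qquad b=\frac{\pi\eta}{\gamma\omega},\qquad\sigma^2=\frac{2\pi}{\beta\gamma\omega}.
\]
Let $\widetilde v(b)$ be the average velocity for~\eqref{eq:scaled}, so that $\widetilde v'(0)=\gamma v'(0)$. We sample~\eqref{eq:scaled} at half-integer times. This gives a driven chain with step $1$, period $2$, bias $b$ and noise $\sigma$. We assume $|b|\leq1$ and put $\phi=A-\pi/4$.

\paragraph{The limit of large amplitude.}
Fix $K$ and $\nu$. Define $Z(t)$ for $t\notin\ZZ$ by $\dot Z=K\sqrt{\pi A/2}\,\rme^{\ri A\cos\pi t}$, with $Z=0$ at half-integers. Van der Corput's lemma and the stationary phase formula~\cite[Chapter~VIII]{Stein} give
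\[
|Z(t)|\leq CK\min\Big(1,\frac1{\sqrt A\,\mathrm{dist}(t,\ZZ)}\Big),\qquad Z(j^-)-Z(j^+)=K\rme^{\ri(-1)^j\phi}+\mathrm{o}(1)
\]
as $A\to\infty$. In particular $\int_0^1|Z|\to0$. The variable $\widetilde p=p+\mathrm{Im}(\rme^{\ri y}Z)$ agrees with $p$ at half-integers. Between integers we have
\[
dy=\nu p\,dt,\qquad d\widetilde p=\big(-\nu p+\nu p\,\mathrm{Re}(\rme^{\ri y}Z)+b\big)dt+\sigma\,dW.
\]
At time $j$, the variable $\widetilde p$ jumps by $-K\sin(y+(-1)^j\phi)+\mathrm{o}(1)$.

We compare this with the \emph{kicked process}. It follows the free equation $dy=\nu p\,dt$, $dp=(-\nu p+b)\,dt+\sigma\,dW$ between integers, and its momentum jumps by $-K\sin(y+(-1)^j\phi)$ at time $j$. The drift of $(y,\widetilde p)$ differs from the free drift by a term which, together with its first derivatives in $(y,\widetilde p)$, is $\mathrm{O}\big(|Z(t)|(1+|\widetilde p|)\big)$. Start both processes from the same point at time $j-1/2$, with the same noise. By Gronwall's lemma, their distance at time $j+1/2$ is at most
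\begin{equation}
\label{eq:kick_error}
\mathrm{o}(1)\Big(1+|p_{j-1/2}|+\sup_{|t-j|\leq1/2}|W_t-W_{j-1/2}|\Big)\qquad(A\to\infty).
\end{equation}

\paragraph{Uniform ergodicity.}
We claim that (C1)--(C3) hold with constants depending only on $K$ and $\sigma$, provided that $\nu$ is large and $A\geq A_0(\nu)$.

For the kicked process, $p$ is an Ornstein--Uhlenbeck process with rate $\nu$ and bounded jumps. The sum $y+p$ is a Brownian motion with drift $b$ and the same jumps. This gives (C1) and (C3) uniformly for large $\nu$, and~\eqref{eq:kick_error} transfers them to~\eqref{eq:scaled}.

It suffices to check (C2) on the first quarter $[j-1/2,j-1/4]$ of a step. The free transition law over this interval is Gaussian. In the coordinates $(y+p,\sqrt\nu\,p)$, its covariance tends to $\mathrm{diag}(\sigma^2/4,\sigma^2/2)$ as $\nu\to\infty$. For two initial points with bounded momenta and suitably chosen lifts, the means differ by a bounded amount in these coordinates. The free laws therefore overlap uniformly for large $\nu$.

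It remains to show that, for fixed $\nu$, the law of $(y,\widetilde p)$ at the end of the quarter converges in total variation to the free law, uniformly for initial points in compact sets. Let $\xi\in\RR^2$ be the Wiener integrals over the quarter of an orthonormal basis of $\mathrm{Span}(1,\rme^{\nu t})$. Condition on the part of the noise which is independent of $\xi$. The free endpoint is an invertible affine function of $\xi$. Since $Z\to0$ uniformly on the quarter, Gronwall's lemma for the equation and for its linearization shows that the perturbed endpoint converges to this function in $C^1_{\rm loc}(\RR^2)$. By the change of variables formula, the conditional laws converge in total variation. Dominated convergence then proves the claim.

\paragraph{The limit of small mass.}
For the kicked process, the momentum just before a kick and at half-integer times tends to zero in $L^2$ as $\nu\to\infty$. By the description of $y+p$ given above, the positions at integer times converge, over any finite number of steps, to the chain
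\begin{equation}
\label{eq:circle}
y_{j+1}=y_j-K\sin\big(y_j+(-1)^j\phi\big)+b+\sigma(W_{j+1}-W_j).
\end{equation}
Let $\overline v_\phi(b)$ be its average displacement per step.

Using~\eqref{eq:kick_error}, we increase $A_0(\nu)$ so that the sampled solution of~\eqref{eq:scaled} and the kicked process, both started at the origin, are within $1/\nu$ in $L^1$ during the first $\lceil\nu\rceil$ steps. Take any sequence of parameters with $\nu\to\infty$, $A\geq A_0(\nu)$ and $\phi\to\phi_\infty$ modulo $2\pi$. The expected displacement over any fixed number of steps converges. By the uniform bounds and Lemma~\ref{lem:chain}(b), $\widetilde v\to\overline v_{\phi_\infty}$ pointwise. By~($\ast$),
\begin{equation}
\label{eq:limit_mobility}
\gamma v'(0)=\widetilde v'(0)\longrightarrow\overline v_{\phi_\infty}'(0).
\end{equation}

\paragraph{The response of the circle map.}
In this paragraph the constants depend only on $\sigma$. Let
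\[
\theta_j=y_j+(-1)^j\phi,\qquad b_j=b-2(-1)^j\phi,\qquad c_j(l)=\EE\,\rme^{\ri l\theta_j}.
\]
From~\eqref{eq:circle} and the expansion $\rme^{-\ri x\sin\theta}=\sum_lJ_l(x)\rme^{-\ri l\theta}$, we obtain
\[
c_{j+1}(l)=\rme^{\ri lb_j-l^2\sigma^2/2}\Big(J_l(lK)+\sum_{l'\neq0}J_{l-l'}(lK)\,c_j(l')\Big),\qquad l\neq0.
\]
We write this as $c_{j+1}=u_j+\mathcal{T}_jc_j$, and use the norm $\|c\|=\sum_{l\neq0}|l|\,|c(l)|$. Van der Corput's lemma, applied to the phase $x\sin\theta$ and the amplitude $\rme^{\ri l\theta}$, gives $|J_l(x)|\leq C(1+|l|)\,|x|^{-1/2}$. Hence
\[
\|u_j\|+\|\mathcal{T}_j\|\leq CK^{-1/2}\qquad\text{for all complex }|b|\leq1.
\]
For $K\geq K_0$, the recursion therefore has a unique solution of period two. This solution is attracting, is holomorphic in $b$, and satisfies $\|c_{j+1}-u_j\|\leq C/K$. Since $u_j(\pm1)=\rme^{\pm\ri b_j-\sigma^2/2}J_1(K)$,
\[
\overline v_\phi(b)=b-\frac K2\sum_{j=0}^1\frac{c_j(1)-c_j(-1)}{2\ri}=-\rme^{-\sigma^2/2}KJ_1(K)\cos(2\phi)\sin b+\mathrm{O}(1),
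\]
uniformly in $\phi$, in $K\geq K_0$ and in complex $|b|\leq1$. Cauchy's estimate gives
\[
\big|\overline v_\phi'(0)+\rme^{-\sigma^2/2}KJ_1(K)\cos(2\phi)\big|\leq C.
\]
Now $\cos(2\phi)=\sin(2A)$ and $\sigma^2/2=\pi/(\beta\gamma\omega)$. If~\eqref{eq:Bessel} failed with the constant $C+1$ for arbitrarily large $\nu$ and some $A\geq A_0(\nu)$, a subsequence would contradict~\eqref{eq:limit_mobility}. This proves~\eqref{eq:Bessel}.

Finally, expectations over a fixed number of periods are continuous in all the parameters of~\eqref{eq:reference}, and the constants of Lemma~\ref{lem:overlap} are locally uniform. By Lemma~\ref{lem:chain}(b) and~($\ast$), $v'(0)$ is continuous in these parameters. The inequality $v'(0)<-N$ therefore defines an open set. \qed

\end{document}
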